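\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{problem*}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(}\textit{\alph*}\textup{)}}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\cay}{cay}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Eu}{Eu}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
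\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sA}{\mathscr{A}}

\title[Components of discriminants for underdetermined systems]{Components of discriminants for underdetermined systems and inclusions of $A$-discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The systems of $k$ Laurent polynomials in $n$ unknowns that have prescribed supports and a degenerate root sweep out the discriminant. Pokidkin found its irreducible components for $k=n$ and left the case $1<k<n$ open. We list the components, with their codimensions and degrees, for all $k$, $n$, and all supports. The discriminant is a union of Cayley discriminants selected by the polymatroid of the supports, and we give a finite combinatorial criterion for one of them to contain another. We also describe all mixed discriminants, prove Esterov's irreducibility conjecture for every $k\le n$, and disprove two conjectures of Pokidkin on principal partitions. Our criterion includes a search over the cones of a fan, which is essentially unavoidable: deciding whether the discriminant of two equations is irreducible is NP-complete.
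\end{abstract}

\maketitle

\section{Introduction}

Fix a torus $T\simeq(\CC^\times)^n$ with character lattice $M$, and a tuple $\sA=(A_1,\dots,A_k)$ of nonempty finite subsets of $M$. The systems $f=(f_1,\dots,f_k)$ in which $f_i$ is supported on $A_i$ form a vector space $\CC_\sA$. A root $x\in T$ of such a system is \textit{degenerate} if $df_1(x),\dots,df_k(x)$ are linearly dependent. The closure of the set of systems with a degenerate root is the \textit{$\sA$-discriminant} $D_\sA$. If we also require every $k-1$ of the differentials to be independent, we get the \textit{mixed discriminant} \cite{CCDDS}.

We identify a subtuple with its index set $I\subseteq[k]=\{1,\dots,k\}$. Its \textit{Cayley set} is
\[
\cay(I)=\bigcup_{i\in I}A_i\times\{e_i\}\subset\hat M=M\oplus\ZZ^k.
\]
For nonempty $I$, the \textit{Cayley discriminant} $D_I\subset\CC_\sA$ is the closure of the set of systems for which $\sum_{i\in I}\lambda_if_i(x)$ has a singular zero $(x,\lambda)$ in the torus $\hat T=T\times(\CC^\times)^k$. It is a cylinder over an $A$-discriminant in the sense of Gelfand, Kapranov, and Zelevinsky \cite{GKZ}. In particular, it is irreducible, and its codimension and degree are known \cite{DFS,MT,FI}.

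In contrast, $D_\sA$ may have components of different dimensions. Esterov described those of codimension one \cite[Theorem 2.31]{Est10}, and asked about the others \cite{Est13,Est19}. Pokidkin \cite{Pok} gave the complete list for $k=n$, where, apart from resultants, only the codimensions one and two occur. For $1<k<n$, he posed the description of $\sA$-discriminants and mixed discriminants as an open problem, and proposed a conjectural answer in \cite{PokComb}. In this paper we solve the problem for arbitrary supports.

Let $L_i\subseteq M\otimes\CC$ be the span of $A_i-A_i$, and put $L_I=\sum_{i\in I}L_i$. The function $I\mapsto\dim L_I$ is the \textit{polymatroid} of $\sA$, and $\delta(I)=\dim L_I-|I|$ is the \textit{defect} of $I$. The tuple is \textit{independent} if all defects are nonnegative. For a dependent tuple every root is degenerate, so $D_\sA$ is the sparse resultant variety, which is irreducible of codimension $-\min_I\delta(I)$ \cite{Stu}. Thus only independent tuples need to be considered.

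\begin{defn}\label{def:simple}
A nonempty subtuple $I$ is \textit{stable} if $\delta(J)\ge\delta(I)$ for all $J\supseteq I$. It is \textit{simple} if every partition $I=I_1\sqcup\dots\sqcup I_p$ into nonempty parts satisfies
\[
\sum_{j=1}^p\delta(I\setminus I_j)\ge(p-1)(\delta(I)+1).
\]
\end{defn}

Stability already appears in Esterov's theorem. Simplicity extends the notion of the same name in \cite{Pok}; see Remark \ref{rem:square}.

\begin{thm}\label{thm:strata}\leavevmode
\begin{enumerate}
\item For an independent tuple, $D_\sA$ is the union of the pairwise distinct Cayley discriminants $D_I$ of the stable simple subtuples $I$.
\item For any tuple, the mixed discriminant equals $D_{[k]}$ if $[k]$ is simple, and is empty otherwise.
\end{enumerate}
\end{thm}

We call the varieties in (\textit{a}) the \textit{strata} of $D_\sA$. The following consequence proves Esterov's conjecture \cite[Conjecture 3.15]{Est19}, which was stated for all $k\le n$. The case $k=n$ is the irreducibility theorem of \cite{Pok}.

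\begin{cor}\label{cor:esterov}
Suppose that $\sA$ is independent and $\delta(I)>\delta([k])$ whenever $\varnothing\ne I\subsetneq[k]$. Then $D_\sA$, $D_{[k]}$, and the mixed discriminant are the same irreducible variety.
\end{cor}

The main difficulty is to decide which strata lie in other strata. Such an inclusion may be caused by a degenerate root escaping to infinity, and the polymatroid does not detect it. To state the answer, we attach a number to a nonempty set $\Phi\subseteq\cay([k])$ and a linear function $w\colon\hat M\to\QQ$. For $\nu\in w(\Phi)$, let $U_\nu$ be the span of $\{a\in\Phi\mid w(a)<\nu\}$ in $\hat M_\CC=\hat M\otimes\CC$. For $a\in\Phi$, let $\bar a\in\bigoplus_\nu\hat M_\CC/U_\nu$ be the class of $a$ in the summand with $\nu=w(a)$. Take a generic linear relation $\sum_{a\in\Phi}\kappa_a\bar a=0$ and put
\[
d(\Phi,w)=\dim\langle\Phi\rangle-\rk\sum_{a\in\Phi}\kappa_a\,\bar a\otimes a,\qquad d(\Phi)=d(\Phi,0),
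\]
where $\langle\Phi\rangle$ is the linear span. This number depends on $w$ only through the order of its values on $\Phi$, that is, through a cone of a fixed fan. A formula for it in terms of flags of flats is given in Section \ref{sec:degrees}.

\begin{defn}\label{def:absorb}
Let $\Gamma$ and $\Phi$ be nonempty subsets of $\cay([k])$. A nonempty set $\Theta\subseteq\Gamma$ is a \textit{core} of $\Gamma$ if some linear function $u$ equals $0$ on $\Theta$ and $1$ on $\Gamma\setminus\Theta$, and $d(\Gamma,u)=d(\Gamma)$. In particular, $\Gamma$ is its own core.

The set $\Phi$ \textit{absorbs} $\Gamma$ if there are a core $\Theta$ of $\Gamma$ and a linear function $w$ such that
\[
\Theta=\{a\in\Phi\mid w(a)<0\}\qquad\text{and}\qquad d(\Phi,w)=d(\Theta).
\]
\end{defn}

\begin{thm}\label{thm:main}
Let $\sA$ be an independent tuple. The irreducible components of $D_\sA$ are exactly the Cayley discriminants $D_I$ such that
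\begin{enumerate}
\item the subtuple $I$ is stable and simple;
\item $\cay(I)$ is not absorbed by $\cay(J)$ for any stable simple subtuple $J\ne I$.
\end{enumerate}
These components are distinct. The component $D_I$ has codimension $d(\cay(I))$, and its degree is given by formula \eqref{eq:degree}.
\end{thm}

We deduce this from Theorem \ref{thm:inclusion}, which determines all inclusions between the $A$-discriminants of subsets of a lattice configuration. It applies, in particular, to the discriminants of faces, whose union was studied in \cite{GKZ,SVdB}.

For many supports condition (\textit{b}) is automatic. Call a finite set \textit{wide} if every affine function that takes only the values $0$ and $1$ on it is constant on it. For example, the lattice points of $2P$ form a wide set for every lattice polytope $P$.

\begin{cor}\label{cor:wide}
For an independent tuple of wide sets, $D_\sA$ has pure codimension one, and its components correspond bijectively to the stable simple subtuples.
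\end{cor}

In this case there may be $2^k-1$ components, whereas a square system has at most $k$. This disproves Conjectures 1.4 and 1.6 of \cite{PokComb}; see Example \ref{ex:many}. For strata of codimension two, no search for $w$ is needed (Corollary \ref{cor:two}). From codimension three on, the search cannot be replaced by a polynomial-time test unless $\mathrm P=\mathrm{NP}$.

\begin{thm}\label{thm:np}
For pairs $\sA=(A_1,A_2)$ of finite subsets of $\ZZ^n$, given in binary and with $n$ part of the input, deciding whether $D_\sA$ is irreducible is NP-complete.
\end{thm}

Section \ref{sec:det} treats the underlying question about matrices. Section \ref{sec:toric} collects facts on $A$-discriminants, including a form of the Furukawa--Ito theorem. Section \ref{sec:strata} describes the strata. Section \ref{sec:conormal} contains the main new tool, a theorem on limits of conormal vectors, and Section \ref{sec:inclusions} applies it to inclusions. Codimensions and degrees are given in Section \ref{sec:degrees}, and Theorem \ref{thm:np} is proved in Section \ref{sec:np}.

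\section{Intersections of subspaces with the determinantal variety}\label{sec:det}

In this section $\KK$ is an algebraically closed field of any characteristic. We write $R(u)$ for the space of linear relations among the members of a tuple of vectors $u$.

Let $V_1,\dots,V_p$ be subspaces that span a finite-dimensional vector space $V$. Put $V^j=\sum_{i\ne j}V_i$, and call $W=\bigcap_jV^j$ the \textit{overlap} of the subspaces. The map $V\to\bigoplus_jV/V^j$ has kernel $W$ and sends $V_j$ onto the $j$th summand. Therefore
\begin{equation}\label{eq:overlap}
V/W=\bigoplus_j(V_j+W)/W,\qquad \dim W=\sum_j\dim V^j-(p-1)\dim V.
\end{equation}
Let $K=\{u\in\prod_jV_j\mid\sum_ju_j=0\}$. All members of a tuple $u\in K$ lie in $W$. The next lemma is a variant of the linear algebra used by Furukawa and Ito \cite{FI}.

\begin{lem}\label{lem:overlap}
Let $u\in K$ have maximal rank. Suppose that for any $i\ne j$ there is $\lambda\in R(u)$ with $\lambda_i\ne\lambda_j$. Then $u_1,\dots,u_p$ span $W$.
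\end{lem}
\begin{proof}
Let $U\subseteq W$ be their span, and take $\lambda\in R(u)$ and $\dot u\in K$. The rank of $u+s\dot u$ is constant near $s=0$, so $\lambda$ extends to a regular family $\lambda(s)\in R(u+s\dot u)$. Differentiation at $s=0$ gives $\sum_j\lambda_j\dot u_j\in U$.

Hence, for $\xi\in U^\perp\subseteq V^\vee$, the functional $(v_j)\mapsto\sum_j\lambda_j\xi(v_j)$ on $\prod_jV_j$ vanishes on $K$. It descends to a functional on $V$ that equals $\lambda_j\xi$ on $V_j$, and therefore lies in $U^\perp$. This makes $U^\perp$ a module over the subalgebra of $\KK^p$ generated by $R(u)$. That subalgebra contains the unit and separates the indices, so it is all of $\KK^p$. Applying its idempotents, we write $\xi=\sum_j\xi_j$, where $\xi_j$ vanishes on $V^j\supseteq W$. Thus $U^\perp\subseteq W^\perp$.
\end{proof}

Now let $L_1,\dots,L_k$ be any subspaces of $\KK^n$. Defects and Definition \ref{def:simple} make sense for them. Put $K(I)=\{v\in\prod_{i\in I}L_i\mid\sum_iv_i=0\}$.

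\begin{prop}\label{prop:simple}
A nonempty subtuple $I$ is simple if and only if a generic $v\in K(I)$ has rank $|I|-1$.
\end{prop}
\begin{proof}
Consider a partition $I=I_1\sqcup\dots\sqcup I_p$. By \eqref{eq:overlap}, the overlap $W$ of the spaces $L_{I_j}$ has dimension $\sum_j\delta(I\setminus I_j)-(p-1)\delta(I)$. So $I$ is simple exactly when $\dim W\ge p-1$ for every partition.

Suppose that $\dim W\le p-2$ for some partition. For each $v\in K(I)$, the partial sums $u_j=\sum_{i\in I_j}v_i$ lie in $W$. They satisfy two independent relations, and hence so does $v$.

Conversely, suppose that $\dim R(v)\ge2$ for generic $v$. For each partition, the map $v\mapsto u$ is a linear surjection onto the corresponding space $K$. We may therefore assume that $u$ has maximal rank for every partition. Put $i$ and $i'$ in the same part if $\lambda_i=\lambda_{i'}$ for all $\lambda\in R(v)$. For this partition $R(u)\cong R(v)$, and Lemma \ref{lem:overlap} gives $\dim W=p-\dim R(v)\le p-2$.
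\end{proof}

Let $\Delta\subseteq L=L_1\times\dots\times L_k$ be the set of linearly dependent tuples. For nonempty $I$, let $\Delta_I^\circ$ consist of the tuples that have a relation with support exactly $I$. This set is an image of $(\KK^\times)^I\times K(I)\times\prod_{j\notin I}L_j$, so its closure $\Delta_I$ is irreducible.

We use Rado's theorem \cite{Rado}: linearly independent vectors $v_i\in L_i$ exist if and only if all defects are nonnegative. Applied modulo $L_I$, it says that $I$ is stable if and only if there are vectors $v_j\in L_j$, $j\notin I$, that are independent modulo $L_I$.

\begin{thm}\label{thm:det}
For an independent tuple of subspaces, the irreducible components of $\Delta$ are the varieties $\Delta_I$ with $I$ stable and simple. They are distinct, and $\codim_L\Delta_I=\delta(I)+1$.
\end{thm}
\begin{proof}
We first show that tuples of rank $k-1$ are dense in $\Delta$. Given $v\in\Delta$, let $\rho_j$ be the maximal rank on the affine space $L_1\times\dots\times L_j\times\{(v_{j+1},\dots,v_k)\}$. Then $\rho_0<k$, $\rho_k=k$, and $\rho_j\le\rho_{j-1}+1$. So $\rho_j=k-1$ for some $j$. The corresponding affine space contains $v$ and lies in $\Delta$, as required.

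It follows that every component has the form $\Delta_I$ and contains a point $v$ of rank $k-1$ that lies in no other component and has a relation $\lambda$ with support $I$. The tuple $(\lambda_iv_i)_{i\in I}\in K(I)$ has rank $|I|-1$, so $I$ is simple.

Suppose that $I$ is not stable. Then $\sum_{j\notin I}\mu_jv_j=\sum_{i\in I}u_i$ for some $\mu\ne0$ and $u_i\in L_i$. Replace $v_i$ by $v_i-su_i/\lambda_i$ for $i\in I$, where $s\in\KK$. The new tuple has the relation $\lambda+s\mu$. We obtain an irreducible family in $\Delta$ that passes through $v$, and hence lies in $\Delta_I$. Its generic member has rank $k-1$, and its only relation is not supported in $I$. This is impossible for a point of $\Delta_I$.

Conversely, let $I$ be stable and simple. Consider the open set of $v\in L$ such that every $|I|-1$ of the $v_i$, $i\in I$, are independent, and the remaining $v_j$ are independent modulo $L_I$. It meets $\Delta$ by Proposition \ref{prop:simple} and Rado's theorem. At each point of the intersection, the relation is unique up to scaling and has support $I$. Hence $\Delta_I$ is a component, and it determines $I$. The parametrization of $\Delta_I^\circ$ above has one-dimensional generic fibers, so the codimension is $\dim L_I-|I|+1$.
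\end{proof}

\begin{rem}\label{rem:square}
Let the tuple be independent with $\delta([k])=0$. Then the stable subtuples are those of defect zero, the BK-subtuples of \cite{Pok}. Such a subtuple $I$ is simple exactly when it is not the union of two proper BK-subtuples $I'$ and $I''$. Indeed, if it is not such a union, then at most one of the terms $\delta(I\setminus I_j)$ in Definition \ref{def:simple} vanishes. If it is, then the partition into $I\setminus I'$, $I\setminus I''$, and singletons violates the inequality. Thus Theorem \ref{thm:det} contains Pokidkin's theorem on the irreducibility of determinants.
\end{rem}

\section{$A$-discriminants and their degenerations}\label{sec:toric}

We return to the complex numbers. Let $\hat M$ be the character lattice of a torus $\hat T$, and let $E\subset\hat M$ be a finite set on which some linear function is identically $1$. Our main example is $E=\cay([k])$, for which $\CC^E=\CC_\sA$. The torus acts on $\CC^E$ by $(xc)_a=x^ac_a$. For a nonempty set $\Gamma\subseteq E$, put
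\[
K_\Gamma=\Bigl\{c\in\CC^E\Bigm|\sum_{a\in\Gamma}c_aa=0\Bigr\},\qquad D_\Gamma=\overline{\hat TK_\Gamma}.
\]
The polynomial $\sum_{a\in\Gamma}c_ax^a$ has a singular zero at $x$ exactly when $xc\in K_\Gamma$. Hence $D_{\cay(I)}=D_I$.

For a subspace $K\subseteq\CC^E$, generic smoothness and equivariance show that a generic $\kappa\in K$ is a smooth point of $\overline{\hat TK}$, with tangent space
\begin{equation}\label{eq:tangent}
K+\{(\xi(a)\kappa_a)_{a\in E}\mid\xi\in\operatorname{Lie}\hat T\}.
\end{equation}
The same holds with a subtorus in place of $\hat T$.

The \textit{conormal variety} $\Con(S)$ of a subvariety $S$ of an affine space is the closure of the set of pairs $(c,\eta)$, where $c$ is a smooth point of $S$ and the covector $\eta$ vanishes on $T_cS$. Denote by $x^\Gamma$ the vector with coordinates $x^a$ for $a\in\Gamma$ and $0$ for $a\in E\setminus\Gamma$. The biduality theorem \cite[Chapter 1]{GKZ}, applied to the toric variety of $\Gamma$, says that
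\begin{equation}\label{eq:biduality}
\Con(D_\Gamma)=\overline{\{(c,x^\Gamma)\mid x\in\hat T,\ xc\in K_\Gamma\}}.
\end{equation}
In particular, a generic conormal vector of $D_\Gamma$ has support $\Gamma$. So $D_\Gamma\ne\CC^E$, and $D_\Gamma$ determines $\Gamma$.

For a nonempty set $\Phi\subseteq E$ and a linear function $w\colon\hat M\to\QQ$, define $U_\nu$, $\bar a$, and $d(\Phi,w)$ as in the introduction. Put
\[
K^w_\Phi=\Bigl\{c\in\CC^E\Bigm|\sum_{a\in\Phi,\ w(a)=\nu}c_aa\in U_\nu\text{ for all }\nu\Bigr\},\qquad D^w_\Phi=\overline{\hat TK^w_\Phi}.
\]

\begin{lem}\label{lem:degeneration}
The variety $D^w_\Phi$ has codimension $d(\Phi,w)$. It lies in $D_\Theta$ for every nonempty set of the form $\Theta=\{a\in\Phi\mid w(a)<\nu_0\}$, $\nu_0\in\QQ$. In particular, it lies in $D_\Phi$.
\end{lem}
\begin{proof}
The space $K^w_\Phi$ is the kernel of the map $c\mapsto\sum_{a\in\Phi}c_a\bar a$, whose rank is $\dim\langle\Phi\rangle$. The first claim now follows from \eqref{eq:tangent}.

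Since $K^w_\Phi\subseteq K^w_\Theta$, it remains to prove that $K^w_\Phi\subseteq D_\Phi$. We may assume that $w$ is integral. For $\kappa\in K^w_\Phi$ and $\nu\in w(\Phi)$, choose numbers $r_{\nu b}$ such that
\[
\sum_{w(a)=\nu}\kappa_aa+\sum_{w(b)<\nu}r_{\nu b}\,b=0,
\]
where $a,b\in\Phi$. Put
\begin{equation}\label{eq:curve}
c_b(t)=\kappa_b+\sum_{\nu>w(b)}r_{\nu b}\,t^{\nu-w(b)}
\end{equation}
for $b\in\Phi$, and $c_b(t)=\kappa_b$ otherwise. Then $\sum_{b\in\Phi}t^{w(b)}c_b(t)b=0$. Thus $c(t)\in D_\Phi$ for $t\ne0$, and $c(0)=\kappa$.
\end{proof}

A partition $\Gamma=\bigsqcup_{j\in P}B_j$ is a \textit{Cayley partition} if the indicator of each block is the restriction to $\Gamma$ of a linear function. In this case the torus can rescale the blocks of coordinates independently. Let $W$ be the overlap of the spaces $\langle B_j\rangle$; it is defined over $\QQ$. Put
\[
\theta_j(c)=\sum_{a\in B_j}c_aa,\qquad Q_j=\{c\in\CC^{B_j}\mid\theta_j(c)\in W\},\qquad Y_j=\overline{T_WQ_j}\subseteq\CC^{B_j},
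\]
where $T_W\subseteq\hat T$ is the subtorus with Lie algebra $W^\perp$. For $C\subseteq P$, let $Q_C$ (respectively, $Y_C$) be the set of $c\in\CC^E$ whose restriction to $B_j$ lies in $Q_j$ (respectively, $Y_j$) for all $j\in C$.

The following is the structure theorem of Furukawa and Ito \cite{FI}; see \cite{Sel} for a combinatorial treatment. We include a proof of the precise form that we need.

\begin{prop}\label{prop:FI}
Every Cayley partition of $\Gamma$ satisfies $d(\Gamma)\ge|P|-\dim W$. There is a Cayley partition for which equality holds and which has the following properties:
\begin{enumerate}
\item the blockwise rescalings of points of $K_\Gamma$ form a dense subset of $Q_P$, and $Y_P\subseteq D_\Gamma$;
\item each $Y_j$ is an irreducible hypersurface, whose conormal line at a generic point of $Q_j$ is spanned by $(1,\dots,1)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\kappa\in K_\Gamma$ be generic. By \eqref{eq:tangent}, the conormal space $N$ of $D_\Gamma$ at $\kappa$ consists of the linear functions $\eta$ on $\Gamma$ with $\sum_{a\in\Gamma}\kappa_a\eta(a)a=0$. For any Cayley partition, the vectors $\theta_j(\kappa)$ lie in $W$, and each relation among them is an element of $N$. This gives the inequality.

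Now put $a$ and $b$ in the same block if $\eta(a)=\eta(b)$ for all $\eta\in N$. As $N$ contains the constant $1$, the linear forms $\eta\mapsto\eta(a)$ on $N$ are nonzero, and forms from different blocks are not proportional. Let $\sum_{a\in\Gamma}r_aa=0$ be an integer relation. By \eqref{eq:biduality}, we have $\prod_a\eta(a)^{r_a}=1$ as a rational function on $N$. By unique factorization, the $r_a$ sum to zero on each block. So we have constructed a Cayley partition, and $N$ is the space of relations among the $\theta_j(\kappa)$. By Lemma \ref{lem:overlap}, these vectors span $W$. Hence $d(\Gamma)=\dim N=|P|-\dim W$.

(\textit{a}) The space $K_\Gamma$ is the kernel of $\sum_j\theta_j\colon Q_P\to W$. Since the $\theta_j(\kappa)$ span $W$, the rescaling map $(\CC^\times)^P\times K_\Gamma\to Q_P$ is a submersion at $(1,\kappa)$. This proves the density, and shows that $Q_P\subseteq D_\Gamma$. By \eqref{eq:overlap}, the image of $T_W$ in $(\CC^\times)^\Gamma$ is the product of its images in the tori $(\CC^\times)^{B_j}$. Therefore $Y_P=\overline{T_WQ_P}\subseteq D_\Gamma$.

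(\textit{b}) By \eqref{eq:tangent}, the conormal space of $Y_j$ at a generic $c\in Q_j$ is
\[
N_j(c)=\Bigl\{\xi\in W^\perp|_{B_j}\Bigm|\sum_{a\in B_j}c_a\xi(a)a\in W\Bigr\}.
\]
It contains the constants, because $W\subseteq\langle\Gamma\setminus B_j\rangle$. By semicontinuity, it suffices to show that every $\xi\in N_j(\kappa|_{B_j})$ is constant. By \eqref{eq:overlap}, the extension of $\xi$ by zero is a linear function on $\Gamma$. Write $\sum_{a}\kappa_a\xi(a)a=\sum_i\lambda_i\theta_i(\kappa)$. Then $\xi-\sum_i\lambda_i\mathbf 1_{B_i}$ belongs to $N$, so $\xi$ is constant on $B_j$.
\end{proof}

\section{Strata and mixed discriminants}\label{sec:strata}

As in \cite{Pok}, we move a root to the unit of the torus. Let $\Pi\subset\CC_\sA$ be the space of systems vanishing at $1\in T$. Taking logarithmic differentials at $1$ is a linear surjection $\tau\colon\Pi\to L$. The map $(x,f)\mapsto(x,f(x\,\cdot))$ identifies the set $Z$ of pairs in which $x$ is a degenerate root of $f$ with $T\times\tau^{-1}(\Delta)$. Let $Z_I\subseteq Z$ be the irreducible subset corresponding to $\Delta^\circ_I$. Its projection to $\CC_\sA$ lies in $D_I$.

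\begin{lem}\label{lem:dense}
If $I$ is stable, then the projection of $Z_I$ is dense in $D_I$.
\end{lem}
\begin{proof}
Let $x$ be a root of $f_I=(f_i)_{i\in I}$ at which the differentials have a relation with support $I$. Let $T'\subseteq T$ be the subtorus with Lie algebra $L_I^\perp$. Translation by an element of $T'$ multiplies each $f_i$, $i\in I$, by a constant. So every point of $xT'$ has the same property as $x$.

By stability, there are $f_j$, $j\notin I$, that vanish at $x$ and have independent differentials along $xT'$. By the implicit function theorem, all nearby tuples $(f_j)_{j\notin I}$ also have a root in $xT'$. Hence the Zariski closure of the projection contains every system that extends $f_I$. Such systems, for all $f_I$ as above, are dense in $D_I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strata}]
(\textit{a}) By Theorem \ref{thm:det}, the components of $Z$ are the closures of the $Z_I$ with $I$ stable and simple. Now apply Lemma \ref{lem:dense}. The varieties $D_I$ are distinct by \eqref{eq:biduality}.

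(\textit{b}) The pairs that define the mixed discriminant form the open subset of $Z_{[k]}$ on which the differentials have rank $k-1$. By Proposition \ref{prop:simple}, this subset is nonempty exactly when $[k]$ is simple. It is then dense in $Z_{[k]}$, and Lemma \ref{lem:dense} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:esterov}]
The only stable subtuple is $[k]$. It must be simple, since $D_\sA$ is nonempty. Now use both parts of Theorem \ref{thm:strata}.
\end{proof}

Esterov's conjecture concerns tuples with $2\le k\le n$ and $\delta(I)>n-k$ for all nonempty $I\ne[k]$. For these, $\delta([k])=n-k$, so Corollary \ref{cor:esterov} applies.

\begin{proof}[Proof of Corollary \ref{cor:wide}]
Let $I$ be simple, and consider the proof of Proposition \ref{prop:FI} for $\Gamma=\cay(I)$. Since the sets are wide, each block is a union of sets $A_i\times\{e_i\}$. So $N$ embeds in the space of relations among the vectors $v_i=\sum_{a\in A_i\times\{e_i\}}\kappa_aa$, $i\in I$. These form a generic element of $K(I)$, and $\dim N=1$ by Proposition \ref{prop:simple}. Thus the strata are distinct hypersurfaces.
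\end{proof}

\begin{exa}\label{ex:many}
For $k\ge2$, let $f_i$ be the general polynomial of degree two in $x_1,\dots,x_{k-1},y_i$. The supports are wide, and every nonempty subtuple has defect $k-1$. All these subtuples are stable, and they are simple because $p(k-1)\ge(p-1)k$ for $p\le k$. So $D_\sA$ has $2^k-1$ components.

On the other hand, $\delta(I)/|I|>\delta([k])/k$ for every nonempty $I\ne[k]$. This means that the polymatroid is atomic: its principal partition has a single block. Conjectures 1.4 and 1.6 of \cite{PokComb} both predict an irreducible discriminant in that case.
\end{exa}

\section{Limits of conormal vectors}\label{sec:conormal}

Let $\KK$ be an algebraically closed field of characteristic zero. Let $\FF$ be the field of Puiseux series in $t$ over $\KK$, with valuation $\ord$ and $\ord0=+\infty$.

We recall standard facts on Gr\"obner degenerations; see \cite[Chapters 2 and 3]{MS}. Let $\Lambda$ be a closed subset of $(\KK^\times)^m\times\KK^m$, with coordinates $(\phi,\beta)$. For $v\in\QQ^m$, let $\Lambda_v$ be the zero set of the initial ideal of $\Lambda$ for the weight $(v,0)$, where initial forms consist of the terms of lowest weight.
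\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} The points of $\Lambda_v$ are the values at $t=0$ of $(t^{-v}\phi,\beta)$, where $(\phi,\beta)\in\Lambda(\FF)$, $\ord\phi=v$, and $\ord\beta\ge0$. If $q>0$ and $qv$ is integral, then $\Lambda_v$ is the fiber over $s=0$ of the closure of the family $\{(s,s^{-qv}\phi,\beta)\mid s\ne0,\ (\phi,\beta)\in\Lambda\}$.
\item\label{G2} The set $\Lambda_v$ is constant on the relatively open cones of a complete rational fan, and $\Lambda_{v+\varepsilon u}=(\Lambda_v)_u$ for small rational $\varepsilon>0$.
\end{enumerate}

The next proof uses the fact that a limit of Lagrangian varieties is Lagrangian \cite{FKM,Sab}. For a related link between limits of logarithmic covectors and tropical rays, see \cite{SV}.

\begin{prop}\label{prop:axes}
Let $S\subseteq\KK^m$ be an irreducible closed subvariety that contains the origin and contains no coordinate axis. Then every dense open subset of $\Con(S)$ has an $\FF$-point $(\phi,\mu)$ such that
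\[
\ord\phi_j>0,\qquad\ord\mu_j<0,\qquad\ord(\phi_j\mu_j)\ge0\qquad\text{for all }j.
\]
\end{prop}
\begin{proof}
The conditions are open in the valuation topology. Since $\FF$ is algebraically closed, a Zariski dense open subset is dense in that topology. So it suffices to find one such point of $\Con(S)$.

If $S\subseteq\{\phi_j=0\}$, we set $\phi_j=0$ and $\mu_j=t^{-1}$ and use induction on $m$, the case $m=0$ being trivial. Assume, therefore, that $S$ meets $(\KK^\times)^m$. Let $\Lambda$ be the part of $\Con(S)$ over this torus, written in the coordinates $\phi_j$ and $\beta_j=\phi_j\mu_j$. By \ref{G1}, we need $v\in\QQ^m_{>0}$ and a point of $\Lambda_v$ at which all the $\beta_j$ are nonzero.

The variety $\Lambda$ is Lagrangian for the form $\omega=\sum_jd\beta_j\wedge d\log\phi_j$, which is invariant under translations in the torus. So is every component of $\Lambda_v$. Indeed, these components are divisors in the total space of the family in \ref{G1}, so they have dimension $m$. On this total space, $\omega\wedge ds=0$. On its normalization, near a generic point of such a divisor $\{\sigma=0\}$, we have $s=e\sigma^r$ with $e$ a unit and $r>0$. Then $\omega\wedge(re\,d\sigma+\sigma\,de)=0$, so $\omega$ restricts to zero on the divisor.

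Consequently, if $\beta_j$ vanishes on a component of $\Lambda_v$, then its Hamiltonian vector field $\phi_j\partial/\partial\phi_j$ is tangent to this component. The component is then invariant under rescaling of $\phi_j$.

Since $0\in S$, the set $\Lambda_v$ is nonempty for some $v\in\QQ^m_{>0}$: take an arc in $S\cap(\KK^\times)^m$ that tends to the origin, together with $\beta=0$. Among the supports of $\beta$ at the points of all the sets $\Lambda_v$, $v\in\QQ^m_{>0}$, choose one that is maximal under inclusion, and denote it by $C$. Suppose that there is an index $j\notin C$.

Call $v\in\QQ^m_{>0}$ \textit{good} if $\prod_{i\in C}\beta_i$ is nonzero at some point of $\Lambda_v$. If $v$ is good, then $\beta_j$ vanishes on each component through such a point, by the maximality of $C$. This component is invariant under rescaling of $\phi_j$, so it lies in $(\Lambda_v)_{\pm e_j}$. Hence $v\pm\varepsilon e_j$ is good for small $\varepsilon$. If $v$ is not good, then $\prod_{i\in C}\beta_i$ vanishes on $\Lambda_v$, and therefore on $(\Lambda_v)_{\pm e_j}$. Hence $v\pm\varepsilon e_j$ is not good for small $\varepsilon$. By \ref{G2}, goodness is therefore constant along each line parallel to $e_j$ in $\QQ^m_{>0}$.

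Starting from a good vector, we can thus make $v_j>0$ arbitrarily small, keeping the other coordinates fixed and $\Lambda_v$ nonempty. Choose a polynomial that vanishes on $S$ but not on the $j$th axis. Let $\phi_j^e$ be the lowest monomial of its restriction to this axis. If $ev_j<v_i$ for all $i\ne j$, then the initial form of the polynomial is a multiple of $\phi_j^e$, and $\Lambda_v$ is empty. This contradiction shows that $C=[m]$.
\end{proof}

Let $B_j$, $j\in C$, be disjoint nonempty subsets of a finite set $E$. Let $F_j$ be an irreducible complex polynomial in the variables $c_a$, $a\in B_j$, that involves each of them. For $C'\subseteq C$, the equations $F_j=0$, $j\in C'$, define an irreducible variety $Y_{C'}\subseteq\CC^E$. From now on, $\KK$ is an algebraic closure of the function field $\CC(Y_C)$, and $h\in Y_C(\KK)$ is the generic point.

\begin{thm}\label{thm:conormal}
Let $S\subseteq\CC^E$ be an irreducible closed subvariety that contains $Y_C$ but none of the $Y_{C\setminus j}$, $j\in C$. Then every dense open subset $O\subseteq\Con(S)$ has an $\FF$-point $(c,\eta)$ such that all coordinates of $c-h$ have positive order and
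\[
\{a\in E\mid\ord\eta_a<0\}=\bigcup_{j\in C}B_j.
\]
\end{thm}
\begin{proof}
For $a\in B_j$, the derivative $\partial F_j/\partial c_a$ is not divisible by $F_j$, so it is nonzero at $h$. Choose $b_j\in B_j$, and let $e_a$, $a\in E$, be the standard basis of $\CC^E$. The map
\[
\psi\colon Y_C^{\mathrm{sm}}\times\CC^C\to\CC^E,\qquad\psi(y,\phi)=y+\sum_j\phi_je_{b_j},
\]
is \'etale at $(h,0)$. Restrict it to its \'etale locus, and let $\tilde S$ be a component of $\psi^{-1}(S)$ through $(h,0)$. Then $\tilde S$ dominates both $S$ and $Y_C$. Take a component through $0$ of the fiber of $\tilde S$ over $h$, and let $S'$ be its closure in $\KK^C$.

If $S'$ contained the $j$th axis, then $S$ would contain $Y_C+\CC e_{b_j}$, which is dense in $Y_{C\setminus j}$. Hence $S'$ satisfies the assumptions of Proposition \ref{prop:axes}.

On a dense open subset of $\tilde S$, the projection to $Y_C$ is smooth and $\psi$ takes values in the smooth locus of $S$. There $\{y\}\times\CC^C$ is transversal to $\tilde S$. So the map $\eta\mapsto(\eta_{b_j})_{j\in C}$ identifies the conormal space of $S$ at $\psi(y,\phi)$ with the conormal space of the fiber at $\phi$. These spaces form an irreducible vector bundle that dominates $\Con(S)$, and each component of its geometric generic fiber over $Y_C$ is dense in it. Thus a dense open subset of $\Con(S')$ corresponds to points $(c,\eta)\in O$ with $c$ smooth in $S$. Proposition \ref{prop:axes} gives such an $\FF$-point with
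\[
c=h+\sum_j\phi_je_{b_j},\qquad\ord\phi_j>0,\qquad\ord\eta_{b_j}<0,\qquad\ord(\phi_j\eta_{b_j})\ge0.
\]

It remains to estimate the other coordinates of $\eta$. The estimate is a valuative relative of Verdier's regularity condition \cite{Ver}. Let $\partial$ be a $\CC$-derivation of $\KK$, extended to $\FF$ coefficientwise. It does not decrease orders. Since $S$ is defined over $\CC$, the vector $\partial c$ is tangent to $S$ at $c$. Therefore
\[
\langle\eta,\partial h\rangle=-\sum_j\eta_{b_j}\,\partial\phi_j,
\]
and the right-hand side has nonnegative order. Every vector of $T_hY_C\subseteq\KK^E$ has the form $\partial h$.

If $a\notin\bigcup_jB_j$, then $e_a\in T_hY_C$, so $\ord\eta_a\ge0$. If $a\in B_j$, then $e_a-\gamma e_{b_j}\in T_hY_C$ for some $\gamma\in\KK^\times$. So $\ord(\eta_a-\gamma\eta_{b_j})\ge0$, and $\ord\eta_a=\ord\eta_{b_j}<0$.
\end{proof}

\section{Inclusions of discriminants}\label{sec:inclusions}

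Definition \ref{def:absorb} makes sense for subsets of any configuration $E$ as in Section \ref{sec:toric}.

\begin{thm}\label{thm:inclusion}
For nonempty sets $\Gamma,\Phi\subseteq E$, we have $D_\Gamma\subseteq D_\Phi$ if and only if $\Phi$ absorbs $\Gamma$.
\end{thm}
\begin{proof}
$(\Leftarrow)$ Take $\Theta$, $u$, and $w$ as in Definition \ref{def:absorb}. By Lemma \ref{lem:degeneration}, $D^u_\Gamma\subseteq D_\Gamma\cap D_\Theta$ and $D^w_\Phi\subseteq D_\Theta\cap D_\Phi$. The varieties $D_\Gamma$ and $D_\Theta$ are irreducible, so the two equalities of codimensions give
\begin{equation}\label{eq:chain}
D_\Gamma=D^u_\Gamma\subseteq D_\Theta=D^w_\Phi\subseteq D_\Phi.
\end{equation}

$(\Rightarrow)$ Take the partition $\Gamma=\bigsqcup_{j\in P}B_j$ from Proposition \ref{prop:FI}. Then $Y_P\subseteq D_\Gamma\subseteq D_\Phi$. Choose a minimal set $C\subseteq P$ with $Y_C\subseteq D_\Phi$. It is nonempty, because $D_\Phi\ne\CC^E$. Put $\Theta=\bigcup_{j\in C}B_j$.

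We first construct $w$. By Proposition \ref{prop:FI}(\textit{b}), the equation of $Y_j$ involves every variable of its block. So Theorem \ref{thm:conormal} applies to $S=D_\Phi$. By \eqref{eq:biduality}, we may take the resulting point to be $(c,x^\Phi)$, where $x\in\hat T(\FF)$ and
\begin{equation}\label{eq:singular}
\sum_{a\in\Phi}c_ax^aa=0.
\end{equation}
Put $w(a)=\ord x^a$. As $x^\Phi$ vanishes outside $\Phi$, the theorem says that $\Theta=\{a\in\Phi\mid w(a)<0\}$.

Let $x_0\in\hat T(\KK)$ be the leading coefficient of $x$. Reduce \eqref{eq:singular} modulo $U_\nu$ and take the coefficient of $t^\nu$. This gives $\sum_{a\in\Phi,\,w(a)=\nu}h_ax_0^aa\in U_\nu\otimes\KK$ for all $\nu$, that is, $x_0h\in K^w_\Phi(\KK)$. Since $h$ is the generic point, $Y_C\subseteq D^w_\Phi$. By the direct sum decomposition in \eqref{eq:overlap}, we also have $K_\Theta\subseteq Q_C\subseteq Y_C$. Together with Lemma \ref{lem:degeneration}, this yields
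\[
D_\Theta\subseteq\overline{\hat TQ_C}\subseteq\overline{\hat TY_C}\subseteq D^w_\Phi\subseteq D_\Theta.
\]
All these varieties coincide, and $d(\Phi,w)=d(\Theta)$.

It remains to show that $\Theta$ is a core of $\Gamma$. The indicator $u$ of $\Gamma\setminus\Theta$ is linear, since we have a Cayley partition. As $\hat TQ_C$ is dense in $D_\Theta$, a generic $c\in Q_C$ is a smooth point of $D_\Theta$ and has a conormal vector $\eta$ with support $\Theta$. This vector is also conormal to $Y_C$. By Proposition \ref{prop:FI}(\textit{b}), it equals a constant $\lambda_j\ne0$ on each block $B_j$, $j\in C$. Since $\eta$ annihilates the tangent space of the orbit $\hat Tc$, we get
\[
\sum_{j\in C}\lambda_j\theta_j(c)=0.
\]

The existence of such a relation with nonzero coefficients depends only on $c|_\Theta$, and is preserved by rescaling the blocks. By Proposition \ref{prop:FI}(\textit{a}), a generic $\kappa\in K_\Gamma$ therefore has such a relation $\lambda$. Let $\kappa'$ be a translate of $\kappa$ under $\hat T$ in which the block $B_j$ is multiplied by $\lambda_j$ for $j\in C$, and the other blocks are unchanged. Then
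\[
\sum_{a\in\Theta}\kappa'_aa=0,\qquad\sum_{a\in\Gamma\setminus\Theta}\kappa'_aa=-\sum_{a\in\Theta}\kappa_aa\in\langle\Theta\rangle.
\]
This means that $\kappa'\in K^u_\Gamma$. Hence $D_\Gamma=D^u_\Gamma$, and $d(\Gamma,u)=d(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:strata}, the components are the strata that lie in no other stratum. Theorem \ref{thm:inclusion} turns this into condition (\textit{b}). The codimension is given by Lemma \ref{lem:degeneration} with $w=0$, and the degree by Theorem \ref{thm:MT} below.
\end{proof}

A stratum of codimension one is always a component. For codimension two, the only other case that occurs for independent square systems, each inclusion is decided by a single rank.

\begin{cor}\label{cor:two}
Let $I\ne J$ be nonempty subtuples with $\codim D_I=2$. Then $D_I\subseteq D_J$ if and only if one of $I,J$ contains the other and $d(\cay(I\cup J),u)=2$. Here $u$ equals $0$ on $\cay(I\cap J)$ and $1$ on the rest of $\cay(I\cup J)$.
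\end{cor}
\begin{proof}
If the condition holds, then $D^u_{\cay(I\cup J)}$ has codimension two and lies in $D_I\cap D_J$, so it equals $D_I$.

Conversely, consider \eqref{eq:chain} with $\Gamma=\cay(I)$ and $\Phi=\cay(J)$. If $\Theta\ne\Gamma$, then $D_\Theta\supsetneq D_\Gamma$ is a hypersurface. Hence $D_\Theta=D_\Phi$ and $\Theta=\Phi$, and the required condition is the definition of a core. If $\Theta=\Gamma$, then $I\subset J$. Omitting the terms with $\nu\ge0>w(b)$ from \eqref{eq:curve} gives a curve in $D^u_\Phi$, so $D^w_\Phi\subseteq D^u_\Phi$. Thus $D_\Gamma=D^w_\Phi\subseteq D^u_\Phi\subseteq D_\Gamma$, and $d(\Phi,u)=2$.
\end{proof}

\section{Codimensions and degrees}\label{sec:degrees}

The numbers $d(\Phi,w)$ can be found without choosing a generic relation, by the tropical method of Dickenstein, Feichtner, and Sturmfels \cite[Sections 3 and 4]{DFS}. The coordinates $c_a$, $a\in\Phi$, restricted to $K^w_\Phi$, define a matroid on $\Phi$. Let $\Phi'$ be the set of its non-loops. The tropicalization of the projection of $D^w_\Phi$ to $\CC^{\Phi'}$ is the sum of the Bergman fan of the matroid on $\Phi'$ and the space of linear functions. Therefore
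\[
d(\Phi,w)=|\Phi|-\max_{\mathcal F}\dim\bigl\langle\xi|_{\Phi'},\ \mathbf 1_F\bigm|\xi\text{ linear},\ F\in\mathcal F\bigr\rangle,
\]
where $\mathcal F$ runs over the maximal flags of flats of the matroid on $\Phi'$.

Every component of $D_\sA$, and every nonempty mixed discriminant, has the form $D_\Gamma$ with $\Gamma=\cay(I)$. If $\Gamma$ is linearly independent, then $D_\Gamma$ is a coordinate subspace and has degree one. Otherwise, as in \cite{Pok}, its degree is given by the following theorem.

\begin{thm}[Matsui--Takeuchi {\cite[Theorem 1.1]{MT}}]\label{thm:MT}
If $D_\Gamma$ has codimension $d$, then
\begin{equation}\label{eq:degree}
\deg D_\Gamma=\sum_F(-1)^{\codim F}\left(\binom{\dim F-1}{d}+(-1)^{d-1}(d+1)\right)\Vol(F)\Eu(F).
\end{equation}
Here $F$ runs over the nonempty faces of the convex hull of $\Gamma$, and $\codim F$ is taken in this polytope. The volume is normalized by the affine lattice generated by $\Gamma\cap F$, and $\binom{-1}{d}=(-1)^d$. The number $\Eu(F)$ is the Euler obstruction of the projective toric variety of $\Gamma$ along the orbit of $F$.
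\end{thm}

The same paper computes the Euler obstructions from volumes of polytopes.

\section{Complexity of irreducibility}\label{sec:np}

\begin{proof}[Proof of Theorem \ref{thm:np}]
We first show that the problem is in NP. For a dependent pair the answer is positive. An independent pair has at most three strata, and we must certify that one of them contains the others. By Theorem \ref{thm:inclusion}, an inclusion is certified by $\Theta$, $u$, $w$, and the inequalities
\[
d(\Gamma,u)\le d(\Gamma),\qquad d(\Phi,w)\le d(\Theta),
\]
since the opposite inequalities always hold. Only the order and the signs of the values of $w$ matter, so $u$ and $w$ can be chosen of polynomial size. A sharp upper bound for each left-hand side is certified by an integer relation $\kappa$ at which a suitable minor is nonzero. This minor has degree at most $n+2$ in $\kappa$, so $\kappa$ can also be chosen of polynomial size. A sharp lower bound for each right-hand side is certified by a Cayley partition, by Proposition \ref{prop:FI}.

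For hardness, we use the NP-complete subset sum problem \cite{Karp}: given positive integers $\alpha_1,\dots,\alpha_m,\gamma$, is there $\varepsilon\in\{0,1\}^m$ with $\sum_i\alpha_i\varepsilon_i=\gamma$? Take the $2m+2$ unknowns $q,r,x_i,z_i$ and the monomials
\[
y=r^{-\gamma}\prod_ix_i^{\alpha_i},\qquad s_0=y^3r^{-1},\qquad s_1=y^{-3}r^{-2}.
\]
Let $\sA$ be the pair of supports of
\[
f_1=c_0s_0+c_1s_1+H(q),\qquad f_2=a_0+a_1q+\sum_{i=1}^mz_i\,g_i(x_i,r),
\]
where $H$ is the general quadratic polynomial and $g_i$ is the general linear combination of $x_i^2$, $x_i$, $x_ir$, and $r$. The defects of $\{1\}$, $\{2\}$, and $\{1,2\}$ are $2$, $2m+1$, and $2m$. So the strata are $D_{\{1\}}$ and $D_{\{1,2\}}$. The first one is defined by the vanishing of $c_0$, $c_1$, and the discriminant of $H$.

Fix a generic $f_2$, and put $q_0=-a_0/a_1$. In the torus with coordinates $(r,x)$, the curve $G=\{g_1=\dots=g_m=0\}$ is a fiber product of double covers of the $r$-line with disjoint branch loci. It is smooth, and at a critical point of $r$ exactly one $dx_i$ is nonzero. Hence $(s_0,s_1)$ immerses $G$ in the plane. Denote the image by $\Sigma$.

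A root with $df_1+\lambda\,df_2=0$ and $\lambda\ne0$ is described by the conditions $(r,x)\in G$, $q=q_0$, and
\[
c_0s_0+c_1s_1+H(q_0)=0,\qquad H'(q_0)=-\lambda a_1,\qquad d(c_0s_0+c_1s_1)=-\lambda\sum_iz_i\,dg_i.
\]
They imply that the line $\ell=\{c_0s_0+c_1s_1+H(q_0)=0\}$ is tangent to $\Sigma$.

Conversely, let $\ell$ be tangent at the image of a point of $G$ where $dr\ne0$, and let $H'(q_0)\ne0$. Then the conditions determine $\lambda\ne0$ and the $z_i$. We have $c_0s_0\ne c_1s_1$, since otherwise $d\log(s_0s_1)=-3\,d\log r$ would vanish on the tangent line of $G$. Comparing the coefficients of $dx_i$, we find that $z_i\ne0$. So we obtain a degenerate root in the torus.

Taking closures commutes with passing to a generic fiber. Hence the fiber of $D_{\{1,2\}}$ over $f_2$ consists of the $f_1$ for which $(c_0,c_1,H(q_0))$ lies in the cone over the dual of $\Sigma$. In particular, $D_{\{1,2\}}\not\subseteq D_{\{1\}}$. Moreover, $D_{\{1\}}\subseteq D_{\{1,2\}}$ exactly when the line at infinity is tangent to a branch of $\Sigma$.

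Such a branch comes from a puncture of $G$. By the Newton polygons of the $g_i$, at a puncture we have $\ord r=\rho\ne0$ and $\ord x_i=\varepsilon_i\rho$ with $\varepsilon\in\{0,1\}^m$. Every $\varepsilon$ occurs with some $\rho>0$. Putting $\sigma=\sum_i\alpha_i\varepsilon_i-\gamma$, we get
\[
\ord s_0=\rho(3\sigma-1),\qquad\ord s_1=-\rho(3\sigma+2).
\]
These orders are distinct and nonzero. So the branch is tangent to the line at infinity exactly when both are negative, that is, when $\rho>0$ and $\sigma=0$. Therefore $D_\sA$ is irreducible if and only if the subset sum problem has a solution.
\end{proof}

\begin{rem}
For fixed $m$, all the pairs in this proof have the same polymatroid. Their strata have codimensions three and one, since the orders above show that $\Sigma$ contains no line. Take $m=1$ and $\alpha_1=1$, so that there are two equations in four unknowns. The discriminant is irreducible for $\gamma=1$ and has two components for $\gamma=2$. Thus, unlike in the square case, the polymatroid and the codimensions of the strata do not determine the components.
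\end{rem}

\section*{Conclusion}

Together with the theory of sparse resultants, Theorems \ref{thm:strata} and \ref{thm:main} describe the components of the $\sA$-discriminant and of the mixed discriminant for every tuple of supports over $\CC$. The polymatroid determines the strata, while the inclusions between them depend on the convex geometry of the supports.

Theorem \ref{thm:det} holds in every characteristic, but our treatment of inclusions uses biduality and generic smoothness.

\begin{problem*}
Find the inclusions between the strata of $D_\sA$ over an algebraically closed field of positive characteristic.
\end{problem*}

\end{document}
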